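# A one-page proof of the faithful dimension formula for Heisenberg and unitriangular groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bardestani, Mallahi-Karai and Salmasian determined the least dimension of a faithful complex representation of the Heisenberg group over $\mathcal O/\mathfrak p^n$ by classifying its irreducible representations. For odd residue characteristic they extended the formula to unitriangular groups using the Weil representation. We prove both results together with one explicit formula and one eigenvector count, without using irreducible representations. The proof works for every prime. It also removes the restriction on the prime from the later generalization to pattern groups.

## 1. Introduction

For a finite group $G$, let $m(G)$ be the least dimension of a faithful complex representation of $G$.

Let $F$ be a non-Archimedean local field with normalized valuation $\nu$, ring of integers $\mathcal O$, maximal ideal $\mathfrak p$, and residue field of order $q=p^f$. Put $e=\nu(p)$, so that $e=\infty$ when $F$ has characteristic $p$. Fix $n\ge 1$ and set
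$$
R=\mathcal O/\mathfrak p^n,\qquad \xi=\min\{e,n\},\qquad N_k=\sum_{i=0}^{\xi-1} f\,q^{k(n-i)}\quad(k\ge0).
$$
Let $P_k$ be the group of matrices
$$
g(x,M,y,z)=\begin{pmatrix}1&x&z\\0&M&y\\0&0&1\end{pmatrix},
$$
where $x\in R^k$ is a row, $y\in R^k$ is a column, $z\in R$ and $M\in \mathrm{GL}_k(R)$. The condition $M=1$ defines the Heisenberg group $H_k=\mathrm{Heis}_{2k+1}(R)$. The unitriangular group $U_{k+2}(R)$ lies between $H_k$ and $P_k$.

**Theorem 1.** *Every group $G$ with $H_k\le G\le P_k$ satisfies $m(G)=N_k$.*

### Previous results

The case $G=H_k$ is the main theorem of Bardestani, Mallahi-Karai and Salmasian [1, Theorem 1.1]. Their proof has four ingredients:

- the self-duality of $R$ given by a primitive character;
- the Wigner–Mackey classification of the irreducible representations of $H_k$;
- the Meyer–Reichstein description [5] of minimal faithful representations of $p$-groups;
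- a majorization inequality.

For odd $p$, they also treat $H_k\le G\le U_{k+2}(R)$ [1, Theorem 1.2]. That proof quotes the existence of Schrödinger and Weil representations over $R$.

Two later approaches cover parts of Theorem 1.

- Knight [4, §4] treats $U_{k+2}(\mathbb F_q)$ for every $p$, including $p=2$. Her proof avoids the Weil representation, but uses Wigner–Mackey theory and the Meyer–Reichstein lemma, and is limited to $n=1$.
- Kirillov's orbit method gives a formula for pattern groups when $p$ is large enough. This was done over finite fields in [2], and over $R$ by Bardestani, Mallahi-Karai, Rumiantsau and Salmasian [3]. For $H_k$ and $U_{k+2}(R)$, the hypothesis in [3] is $p>k+1$.

### What is new

The main contribution is the proof in Section 2. It needs none of the four ingredients above, nor the Weil representation or the orbit method. From representation theory it uses only two facts about a finite abelian group $A$, where a *character* means a homomorphism to $\mathbb C^\times$:

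1. Every complex representation of $A$ is the direct sum of its character eigenspaces.
2. Every character of a subgroup of $A$ extends to $A$.

The proof also gives more than [1, Theorems 1.1 and 1.2], since it allows $p=2$ for the intermediate groups and enlarges $U_{k+2}(R)$ to $P_k$. Section 3, which is not needed for Theorem 1, applies the same argument to prove the pattern group formula of [3] for all primes. To my knowledge, these extensions have not appeared in this generality.

## 2. Proof of Theorem 1

The ideals of $R$ form a chain
$$
R=I_0\supset I_1\supset\dots\supset I_n=0,\qquad I_j=\mathfrak p^j/\mathfrak p^n,\qquad |R/I_j|=q^j .
$$
Since $\nu(p)=e$, the elements of $R$ killed by $p$ form the ideal $I_{n-\xi}$. Put $J=\{n-\xi+1,\dots,n\}$, so that $N_k=f\sum_{j\in J}q^{kj}$.

As $m(H_k)\le m(G)\le m(P_k)$, it suffices to prove $m(P_k)\le N_k\le m(H_k)$.

### Upper bound

For each $j\in J$, choose $f$ characters of $I_{j-1}/I_j\cong(\mathbb Z/p)^f$ with trivial common kernel, and extend them to $R/I_j$. Viewed as characters of $R$, the $f\xi$ chosen characters have trivial common kernel. Indeed, a nontrivial common kernel would contain an element of order $p$. Such an element lies in $I_{j-1}\setminus I_j$ for some $j\in J$, so one of the characters chosen for $j$ is nontrivial on it.

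For each $j\in J$ and each character $\chi$ chosen for $j$, let $g=g(x,M,y,z)$ act on functions $\varphi:(R/I_j)^k\to\mathbb C$ by
$$
(g\varphi)(v)=\chi(z+vy)\,\varphi(x+vM). \tag{1}
$$
This is a representation of $P_k$, of dimension $q^{kj}$. It is the action by right translation on the functions $(1,v,t)\mapsto\chi(t)\varphi(v)$ of row vectors over $R/I_j$, because
$$
(1,v,t)\,g=(1,\ x+vM,\ t+z+vy).
$$

The direct sum of these representations has dimension $N_k$. Suppose $g$ acts trivially on it. Taking $\varphi=1$ in (1) gives $\chi(z+vy)=1$ for every chosen $\chi$, so $z+vy=0$ for all $v\in R^k$. A summand with $j=n$ then gives $x+vM=v$ for all $v\in R^k$. Hence $z=0$, $y=0$, $x=0$ and $M=1$. The sum is therefore faithful.

### Lower bound

Write $a(x)=g(x,1,0,0)$, $b(y)=g(0,1,y,0)$ and $c(z)=g(0,1,0,z)$. The $a(x)$ form an abelian group, the $c(z)$ form a central copy of $(R,+)$, and
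$$
a(x)\,b(y)=b(y)\,a(x)\,c(xy). \tag{2}
$$
Any representation $V$ of $H_k$ splits into $H_k$-stable subspaces $V=\bigoplus_\chi V_\chi$, where $\chi$ runs over the characters of $R$ and $c(z)$ acts on $V_\chi$ by $\chi(z)$. Say that $\chi$ *occurs* if $V_\chi\ne0$.

**Claim.** *Let $1\le j\le n$. If $\chi$ occurs and is nontrivial on $I_{j-1}$, then $\dim V_\chi\ge q^{kj}$.*

To see this, choose a nonzero $w\in V_\chi$ and a character $\lambda$ of $R^k$ with $a(x)w=\lambda(x)w$ for all $x$. By (2), the vector $b(y)w\in V_\chi$ is again a common eigenvector of the $a(x)$, with character $x\mapsto\lambda(x)\chi(xy)$. If $y$ and $y'$ give the same character, then $\chi$ is trivial on the ideal $\{x(y-y'):x\in R^k\}$. This ideal cannot contain $I_{j-1}$, so it lies in $I_j$. Thus $y\equiv y'\pmod{I_j}$. We obtain at least $q^{kj}$ distinct characters, which proves the claim.

Now let $V$ be faithful. For $j\in J$, the ideal $I_{j-1}$ is an $\mathbb F_p$-vector space of dimension $f(n-j+1)$. The kernel of a nontrivial character of this space is a hyperplane, and the occurring characters have trivial common kernel. So at least $f(n-j+1)$ occurring characters are nontrivial on $I_{j-1}$.

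For $j=n,n-1,\dots,n-\xi+1$ in turn, pick $f$ occurring characters that are nontrivial on $I_{j-1}$ and have not been picked before. This is possible because only $f(n-j)$ characters have been picked before step $j$. Applying the Claim to these distinct characters gives
$$
\dim V\ \ge\ \sum_{j\in J} f\,q^{kj}=N_k. \qquad\blacksquare
$$

## 3. Pattern groups for every prime

Let $\prec$ be a strict partial order on a finite set. The *pattern group* $U_\prec(R)$ consists of the matrices $1+\sum_{s\prec t}r_{st}E_{st}$, where $r_{st}\in R$ and the $E_{st}$ are matrix units.

A pair $\varepsilon=(s,t)$ with $s\prec t$ is *extreme* if $s$ is minimal and $t$ is maximal. For such a pair put $\alpha(\varepsilon)=\#\{u:s\prec u\prec t\}$.

**Theorem 2.** *For every residue characteristic $p$,*
$$
m(U_\prec(R))=\sum_{\varepsilon\ \mathrm{extreme}}N_{\alpha(\varepsilon)}.
$$

This formula was posed as a question in [2] and proved in [3] for $p>1+\max\alpha(\varepsilon)$. In that range the matrix exponential identifies the groups studied there with $U_\prec(R)$.

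*Proof.* Note that Section 2 includes the case $k=0$.

*Upper bound.* For an extreme pair $\varepsilon=(s,t)$, keep only the rows and columns indexed by the interval $\{u:s\preceq u\preceq t\}$, listing $s$ first and $t$ last. This defines a homomorphism $U_\prec(R)\to P_{\alpha(\varepsilon)}$, because any element between two elements of the interval belongs to the interval. Any two comparable elements lie in a common interval of this kind. So $U_\prec(R)$ embeds in $\prod_\varepsilon P_{\alpha(\varepsilon)}$, and Theorem 1 gives the bound.

*Lower bound.* The subgroups $1+RE_\varepsilon$, for $\varepsilon$ extreme, are central and generate their direct product $Z$. For $\varepsilon=(s,t)$, the positions $(s,t)$, $(s,u)$ and $(u,t)$ with $s\prec u\prec t$ support a copy of $H_{\alpha(\varepsilon)}$ in which $c(z)=1+zE_\varepsilon$. Split a faithful representation $V$ into eigenspaces $V_\chi$ for $Z$. Each is stable under all these Heisenberg subgroups.

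For an integer $d\ge1$, let $\ell_\varepsilon(d)$ be the number of $j\in J$ with $q^{\alpha(\varepsilon)j}\ge d$. These $j$ are the $\ell_\varepsilon(d)$ largest elements of $J$. The group
$$
Z_d=\prod_\varepsilon\bigl(1+I_{n-\ell_\varepsilon(d)}E_\varepsilon\bigr)
$$
is elementary abelian of rank $f\sum_\varepsilon\ell_\varepsilon(d)$. As before, at least that many occurring characters $\chi$ are nontrivial on $Z_d$.

Each such $\chi$ is nontrivial on the factor indexed by some $\varepsilon$ with $\ell_\varepsilon(d)\ge1$. Apply the Claim to the representation $V_\chi$ of $H_{\alpha(\varepsilon)}$, with $j=n-\ell_\varepsilon(d)+1$. It gives $\dim V_\chi\ge q^{\alpha(\varepsilon)j}\ge d$. Therefore
$$
\dim V=\sum_{d\ge1}\#\{\chi:\dim V_\chi\ge d\}\ \ge\ f\sum_\varepsilon\sum_{d\ge1}\ell_\varepsilon(d)=f\sum_\varepsilon\sum_{j\in J}q^{\alpha(\varepsilon)j}.\qquad\blacksquare
$$

## 4. Sources of the ideas and comparison

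Formula (1) is the classical Schrödinger model, with $\mathrm{GL}_k$ acting by change of variables as in Weil [6]. Shifting an eigenvector by means of (2) is the standard first step in Stone–von Neumann and Clifford theory. It corresponds to the stabilizer computation in [1, §4]. The idea of using $f$ central characters at each of $\xi$ levels comes from [1]. Comparing central characters with the rank of a central elementary abelian subgroup also appears in [5].

The simplification comes from three observations.

1. **The lower bound needs only an inequality for each central eigenspace.** This inequality holds in every representation, so there is no need to classify irreducibles or compute their degrees.
2. **The rank count applies to every faithful representation.** Applied directly to the ideals $I_{j-1}$, it supplies $f$ new characters at each step. This replaces the self-duality of $R$, the structure theory of minimal faithful representations, and the majorization inequality.
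3. **The unitriangular group preserves the polarization used in (1).** It therefore acts by the same formula as the Heisenberg group, and faithfulness can be read off from that formula. No action of the full symplectic group is needed, which is why $p=2$ causes no difficulty.
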